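# Linear aggregation of affine estimators at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear aggregation seeks to predict as well as the best linear combination of $M$ given estimators. We study this problem in Gaussian regression with fixed design, when the estimators are affine functions of the same data that are used to combine them. Bellec (2018) left the optimal rate open, and Peng (2026) obtained it under a lower bound on a stable rank. We show that it is $\sigma^2\min(M,n)/n$ with no condition on the estimators or on the regression function. Our aggregate satisfies a sharp oracle inequality, in expectation and in deviation, against weights chosen with knowledge of both the signal and the noise. It rests on a Laplace transform bound with a quadratic offset, applied to a continuum of weights and to a damped version of Mallows' correction. A subsequent $Q$-aggregation step gives a single estimator that attains the rates of model selection, convex, sparse and linear aggregation.

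## 1. Introduction

Statisticians often have several estimators at hand and wish to combine them. Nemirovski (2000) and Tsybakov (2003) measured the cost of doing so against three benchmarks: the best estimator, the best convex combination and the best linear combination. Their theory treats the estimators as frozen, which in practice means splitting the sample. This paper is about the third benchmark when no splitting takes place.

We observe
$$Y=\mu+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),$$
where $\mu\in\mathbb R^n$ collects the values of a regression function at the design points and $\sigma>0$ is known. An estimator $\hat\mu$ is judged by $\mathrm{MSE}(\hat\mu)=|\hat\mu-\mu|^2/n$. We are given a dictionary of *affine estimators*
$$f_j=f_j(Y)=A_jY+b_j,\qquad j=1,\dots,M,$$
with deterministic $n\times n$ matrices $A_j$ and vectors $b_j$. Least squares fits, kernel smoothers and ridge estimators are of this form. For $w\in\mathbb R^M$, put $f_w=\sum_jw_jf_j$ and $A_w=\sum_jw_jA_j$. The goal is an estimator such that, with probability at least $1-\delta$,
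$$\mathrm{MSE}(\hat\mu)\le\min_{w\in\mathbb R^M}\mathrm{MSE}(f_w)+\Delta_{n,M}(\delta),\tag{1.1}$$
with the smallest possible remainder. The minimizing weights in (1.1) depend on both $\mu$ and $\xi$.

When all the $A_j$ vanish, least squares on the span of the dictionary gives a remainder of order $\sigma^2(M+\log(1/\delta))/n$, and this is optimal [Tsybakov (2003), Rigollet and Tsybakov (2011)].

For general $A_j$, the first benchmark is well understood. Leung and Barron (2006) and Dalalyan and Salmon (2012) obtained sharp oracle inequalities in expectation using exponential weights. Bounds in deviation came from the $Q$-aggregation method of Rigollet (2012) and Dai, Rigollet and Zhang (2012). This method adds to the empirical risk the variance of the dictionary around the aggregate, and that term absorbs the Laplace transform of the noise. It was adapted to affine estimators by Dai, Rigollet, Xia and Zhang (2014). Bellec (2018) then reached the remainder
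$$30\phi^2\sigma^2\frac{2\log M+\log(1/\delta)}n,\qquad \phi=\max\Big(1,\ \tfrac12\max_{j,k}\|A_j-A_k\|_{\rm op}\Big).$$
For the second benchmark, Peng (2026) showed that minimizing Mallows' $C_p$ over the simplex is optimal, again with constants that depend on a bound on the operator norms.

Bellec (2018, Section 7.2) states the third case as an open problem. To our knowledge, the best result is that of Peng (2026), who proves that a truncated $C_p$ procedure is optimal for dictionaries whose minimum stable rank is bounded from below. The general case has two difficulties. The operator norm of $A_w$ is unbounded on $\mathbb R^M$, however well behaved the $A_j$ may be. Also, the random Gram matrix of $f_1,\dots,f_M$ may be nearly singular with high probability.

We prove (1.1) for every affine dictionary, with
$$\Delta_{n,M}(\delta)=96\sigma^2\,\frac{4\min(M,n)+\log(1/\delta)}n .$$
Thus reusing the data changes the cost of linear aggregation by at most an absolute constant. Unlike some of the results above, our proof requires Gaussian noise. We do not claim that the procedure runs in polynomial time.

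Section 2 shows that the two classical linear aggregates fail. Section 3 defines our estimator and states its optimality. In Section 4 we combine it with $Q$-aggregation to compete with many linear spans at once. The main proofs are in the Appendix.

**Notation.** We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\|\cdot\|_F$ for the Frobenius norm, and $e_j$ for the canonical basis vectors. The number of nonzero coordinates of $w$ is $|w|_0$. Let
$$S(y)=\operatorname{span}\{f_1(y),\dots,f_M(y)\},\qquad r=\max_{y\in\mathbb R^n}\dim S(y)\le\min(M,n),$$
and let $P$ be the orthogonal projector onto the random space $S(Y)$. The minimum in (1.1) equals $\mathrm{MSE}(P\mu)$. The letter $C$ denotes an absolute constant.

## 2. Suboptimality of the classical linear aggregates

### 2.1. Aggregate by least squares

The estimator $PY$ ignores the dependence between the dictionary and the noise. Take $M=1$, $f_1=Y$ and $\mu=0$. The oracle has zero error, whereas $PY=Y$ has expected error $\sigma^2$. The remainder does not even tend to zero with $n$.

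### 2.2. Aggregate by Mallows' criterion

The usual remedy [Mallows (1973)] uses the identity $\mathbb E\langle f_w,\xi\rangle=\sigma^2\operatorname{tr}A_w$. Let $\hat\mu^{\rm CP}=f_{\hat w}$, where $\hat w$ minimizes $|Y-f_w|^2+2\sigma^2\operatorname{tr}A_w$ over $\mathbb R^M$.

**Proposition 2.1.** *Let $\mu=0$, so that the oracle has zero error.*

*(i) If $2\le M\le n$ and $f_j=Y_je_j$, then $\mathbb E\,\mathrm{MSE}(\hat\mu^{\rm CP})=\infty$. Moreover, $\mathrm{MSE}(\hat\mu^{\rm CP})\ge\sigma^2M^2/(2n)$ with probability at least $1/2$.*

*(ii) If $M=n=2$, $f_1=Y_1e_1$ and $f_2=Y_2(e_1+\varepsilon e_2)$, then $\mathrm{MSE}(\hat\mu^{\rm CP})\to\infty$ almost surely as $\varepsilon\downarrow0$, although the operator norms stay bounded.*

*Proof.* We may take $\sigma=1$. The normal equations are $\langle f_j,Y-\hat\mu^{\rm CP}\rangle=\operatorname{tr}A_j$.

In case (i) they give $\hat\mu^{\rm CP}_j=Y_j-1/Y_j$ for $j\le M$, which has infinite second moment. The standard normal density exceeds $0.35$ on $[-1/2,1/2]$. Hence $\min_{j\le M}|Y_j|\le1/M$ with probability at least $1-e^{-0.7}>1/2$. On this event, $|\hat\mu^{\rm CP}|^2\ge(M-1/M)^2\ge M^2/2$.

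In case (ii) they give $\hat\mu^{\rm CP}_2=Y_2-1/Y_2+1/(\varepsilon Y_1)$. ∎

So a correction is needed, but the trace is too strong a correction in directions $w$ where $f_w$ happens to be small compared with $A_w$.

## 3. Deviation optimal linear aggregation

If $r=0$, set $\hat\mu=0$. Otherwise, choose $r$ of the estimators that are linearly independent at some point $y$. Their Gram determinant is a nonzero polynomial, so they form a basis of $S(Y)$ almost surely. Relabel them $f_1,\dots,f_r$, let $G$ be the $n\times r$ matrix with these columns, and restrict $w$ to $\mathbb R^r$.

Since $P\mu=PY-P\xi$, the task is to estimate the linear form $w\mapsto\langle f_w,\xi\rangle$. We replace the trace by the *damped degrees of freedom*
$$d(w)=\operatorname{tr}\big[A_w(I+5A_w^\top A_w)^{-1}\big].\tag{3.1}$$
This is close to $\operatorname{tr}A_w$ when $A_w$ is small, and it discounts large singular values. The function $d$ is odd and $|d|\le n$. It is not linear, so we fit a linear form to it.

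Given $Y$, let $W\sim\mathcal N\big(0,\frac{\sigma^2}{3}(G^\top G)^{-1}\big)$, so that $f_W\sim\mathcal N(0,\sigma^2P/3)$. Write $\mathbb E_W$ for the expectation over $W$ alone. For $z\in S(Y)$, define
$$F(z)=\mathbb E_W\cosh\Big(\frac12\Big[\frac{\langle f_W,z\rangle}{\sigma^2}-d(W)\Big]\Big).\tag{3.2}$$
The function $F$ is finite, strictly convex and coercive on $S(Y)$. Our aggregate is
$$\hat\mu=PY-\hat z,\qquad \hat z=\operatorname*{argmin}_{z\in S(Y)}F(z).\tag{3.3}$$
It is a linear combination of the $f_j$, and it does not depend on the confidence level.

**Theorem 3.1.** *For every affine dictionary and every $\mu\in\mathbb R^n$, the estimator (3.3) satisfies*
$$\mathbb E\exp\Big(\frac{|\hat\mu-P\mu|^2}{96\sigma^2}\Big)\le e^{4r}.$$

The proof is in Appendix A.2. Because $\hat\mu\in S(Y)$, we have $|\hat\mu-\mu|^2=|P\mu-\mu|^2+|\hat\mu-P\mu|^2$. The inequalities of Markov and Jensen then give the announced oracle inequalities.

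**Corollary 3.1.** *For any $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\mathrm{MSE}(\hat\mu)\le\min_{w\in\mathbb R^M}\mathrm{MSE}(f_w)+96\sigma^2\,\frac{4r+\log(1/\delta)}n .$$
*Moreover,*
$$\mathbb E\,\mathrm{MSE}(\hat\mu)\le\mathbb E\min_{w\in\mathbb R^M}\mathrm{MSE}(f_w)+\frac{384\sigma^2r}n\le\min_{w\in\mathbb R^M}\mathbb E\,\mathrm{MSE}(f_w)+\frac{384\sigma^2r}n .$$

The matching lower bound is classical. We recall it for completeness.

**Proposition 3.1.** *Let $m=\min(M,n)$, and let the dictionary consist of the constant vectors $e_1,\dots,e_m$, repeated if necessary. For any estimator $\tilde\mu$, the excess $\mathcal E=\mathrm{MSE}(\tilde\mu)-\min_w\mathrm{MSE}(f_w)$ satisfies*
$$\sup_\mu\mathbb E\,\mathcal E\ge\frac{\sigma^2m}n,\qquad \sup_\mu\mathbb P\Big(\mathcal E\ge\frac{\sigma^2q}n\Big)\ge\mathbb P(\chi^2_m\ge q)\quad\text{for all }q>0 .$$

*Proof.* Draw $\mu$ from $\mathcal N(0,\tau^2I_m)$ on the span of the dictionary. The oracle has zero error. The posterior is Gaussian with covariance $\sigma^2\tau^2(\sigma^2+\tau^2)^{-1}I_m$. Its mean minimizes the posterior squared error and, by Anderson's inequality, the posterior probability of missing $\mu$ by any given distance. Let $\tau\to\infty$. ∎

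For $\delta\le1/2$, the $(1-\delta)$-quantile of $\chi^2_m$ is of order $m+\log(1/\delta)$. Hence Corollary 3.1 is minimax optimal in $n$, $M$, $\sigma$ and $\delta$, up to an absolute constant.

**Remark 3.1.** In dual form, the criterion (3.2) resembles a $Q$-aggregation criterion. For a probability density $\rho$ on $\mathbb R^r$, put $f_\rho=\int f_w\,\rho(w)\,dw$ and $V(\rho)=\int|f_w-f_\rho|^2\rho(w)\,dw$. By the symmetry of $W$ and Gibbs' variational formula, $-2\sigma^2\log F(z)$ equals, up to a term that does not involve $z$,
$$\inf_\rho\Big\{3|f_\rho|^2-\langle f_\rho,z\rangle+3V(\rho)+\sigma^2\!\int d(w)\rho(w)\,dw+2\sigma^2\!\int\rho\log\rho\Big\}.$$
The variance term and the entropy penalty resemble those of Dai, Rigollet and Zhang (2012), with Lebesgue measure in place of the prior. As in their work, the quadratic terms pay for the Laplace transform of the noise. The damping in (3.1) makes this payment possible for all matrices; see Lemma A.1.

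**Remark 3.2.** Suppose that $\xi\sim\mathcal N(0,\Sigma)$ with $\Sigma$ known and invertible. Apply Theorem 3.1 to the observation $\Sigma^{-1/2}Y$ and the dictionary $(\Sigma^{1/2}f_j)_j$, and call the result $\hat\mu'$. Let $P'$ be the projector onto the span of this dictionary. For every $w$,
$$\langle f_w,\Sigma^{1/2}\hat\mu'-\mu\rangle=\langle\Sigma^{1/2}f_w,\ \hat\mu'-P'\Sigma^{-1/2}\mu\rangle .$$
It follows that $P\Sigma^{1/2}\hat\mu'$ satisfies Theorem 3.1 with $\sigma^2=\|\Sigma\|_{\rm op}$.

**Remark 3.3.** Problem (3.3) is convex, but evaluating $F$ requires an $r$-dimensional integral. We do not know whether the same guarantee can be reached in time polynomial in $n$ and $M$. We have not tried to optimize the constants.

## 4. $Q$-aggregation of linear spans

When $M$ is large, one would rather pay only for the estimators that the oracle uses. Let $\mathcal T$ be a family of nonempty subsets of $\{1,\dots,M\}$, with prior weights $\pi_T>0$ such that $\sum_T\pi_T\le1$. For any subset $T$, let $P_T$, $r_T$ and $\hat\mu_T$ be the projector, the rank and the estimator (3.3) attached to the dictionary $(f_j)_{j\in T}$. For $T\in\mathcal T$, set
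$$c_T=96\sigma^2\big(4r_T+\log(1/\pi_T)\big).$$

We first build one vector that agrees with all these estimates, in the spirit of the Dantzig selector of Candès and Tao (2007). Let $\tilde Y$ minimize over $v\in\mathbb R^n$ the convex function
$$\Phi(v)=\max_{T,U\in\mathcal T}\big\{|\hat\mu_{T\cup U}-P_{T\cup U}v|^2-c_T-c_U\big\}.$$
A minimizer exists, since $\Phi$ depends only on the projection of $v$ onto the sum of the spans and is coercive there.

We then run $Q$-aggregation with $\tilde Y$ in the role of the data. Put $g_T=P_T\tilde Y$. For $\lambda$ in the simplex indexed by $\mathcal T$, put $g_\lambda=\sum_T\lambda_Tg_T$ and
$$Q(\lambda)=\frac12|\tilde Y-g_\lambda|^2+\frac12\sum_T\lambda_T|\tilde Y-g_T|^2+8\sum_T\lambda_Tc_T .$$
Let $\hat\lambda$ minimize $Q$ over the simplex, and set $\hat\mu^Q=g_{\hat\lambda}$. All minimizers are chosen measurably.

**Theorem 4.1.** *For every affine dictionary, every $\mu\in\mathbb R^n$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,*
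$$\mathrm{MSE}(\hat\mu^Q)\le\min_{T\in\mathcal T}\Big\{\mathrm{MSE}(P_T\mu)+\frac{24c_T}n\Big\}+\frac{1152\sigma^2\log(1/\delta)}n .$$
*Moreover,*
$$\mathbb E\,\mathrm{MSE}(\hat\mu^Q)\le\mathbb E\min_{T\in\mathcal T}\Big\{\mathrm{MSE}(P_T\mu)+\frac{24c_T}n\Big\}.$$

The proof is in Appendix A.3. Our first application uses a sparsity prior, as Rigollet and Tsybakov (2011) did for frozen dictionaries. Give weight $1/2$ to the full set, and weight $2^{-k-1}\binom Mk^{-1}$ to each set of size $k$, for $1\le k<M$.

**Corollary 4.1.** *With this prior, the following bounds hold with probability at least $1-\delta$, simultaneously for all $k\in\{1,\dots,M\}$. First,*
$$\mathrm{MSE}(\hat\mu^Q)\le\min_{|w|_0\le k}\mathrm{MSE}(f_w)+\frac{C\sigma^2}n\Big(\min\Big\{r,\ k\log\frac{eM}k\Big\}+\log\frac1\delta\Big).\tag{4.1}$$
*Second, for every probability vector $w$, with $V(w)=\sum_jw_j|f_j-f_w|^2$,*
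$$\mathrm{MSE}(\hat\mu^Q)\le\mathrm{MSE}(f_w)+\frac{V(w)}{nk}+\frac{C\sigma^2}n\Big(k\log\frac{eM}k+\log\frac1\delta\Big).\tag{4.2}$$

*Proof.* The case $r=0$ is trivial, so let $r\ge1$. A set $T$ of size $k<M$ has $4r_T+\log(1/\pi_T)\le7k\log(eM/k)$. For the full set, this quantity is at most $5r\le5M$. This proves (4.1).

For (4.2), we use Maurey's argument. Given $Y$, average $k$ independent draws from the dictionary with law $w$. The average has at most $k$ nonzero weights, and its mean squared distance to $\mu$ is $|f_w-\mu|^2+V(w)/k$. Some realization does at least as well, and (4.1) applies to it. ∎

With $k=1$, inequality (4.1) gives the rate $\sigma^2\log(eM)/n$ of model selection aggregation, without the factor $\phi^2$ of Bellec (2018). With $k=M$, it gives the rate of linear aggregation, which is also the rate of convex aggregation for $M\le\sqrt n$.

For larger $M$, suppose that $V(w)\le\sigma^2\varrho^2$ with $\sqrt{\log(eM)}\le\varrho\le M$. Taking $k=\lceil\varrho/\sqrt{\log(eM/\varrho)}\rceil$ in (4.2) yields a remainder of order
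$$\frac{\sigma^2}n\Big(\varrho\sqrt{\log(eM/\varrho)}+\log(1/\delta)\Big).$$
For $\varrho$ of order $\sqrt n$, this is the rate of convex aggregation of Tsybakov (2003). None of these bounds involves the norms of the $A_j$.

Since the oracle weights may depend on $Y$, the results also cover procedures that are not affine. Take $f_j=B^jY$ for $j\le n$, where $B$ is any deterministic matrix. Give prior weight $2^{-k}$ to the set $\{1,\dots,k\}$. Theorem 4.1 then reads as follows.

**Corollary 4.2.** *With probability at least $1-\delta$, for all $k\le n$ and all polynomials $p$ of degree at most $k$ with $p(0)=0$,*
$$\mathrm{MSE}(\hat\mu^Q)\le\mathrm{MSE}\big(p(B)Y\big)+C\sigma^2\,\frac{k+\log(1/\delta)}n .$$

For a design matrix $X$ and $B=XX^\top$, the competitors include the fit after $k$ steps of partial least squares. They also include gradient descent on the least squares objective, started at zero, with any data-driven step sizes and momentum. The bound is the same for every spectrum of $B$.

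## Appendix A: Proofs

Dividing $Y$, $\mu$, the $b_j$ and $z$ by $\sigma$, we may assume that $\sigma=1$.

### A.1. Two Gaussian inequalities

Throughout this subsection, $A$ is any $n\times n$ matrix, $a$ is any vector in $\mathbb R^n$, and
$$u=A\xi+a,\qquad d=\operatorname{tr}\big[A(I+5A^\top A)^{-1}\big],\qquad H=I+A^\top A .$$

The first lemma is the Laplace transform bound. It plays the part of Lemma A.1 in Dai, Rigollet and Zhang (2012).

**Lemma A.1.** *We have*
$$\mathbb E\exp\Big(\langle u,\xi\rangle-d-\frac52|u|^2\Big)\le(\det H)^{-1/2}.$$

*Proof.* The quadratic function
$$x\mapsto\frac12|x|^2-\langle Ax+a,x\rangle+\frac52|Ax+a|^2=\frac12|x-Ax-a|^2+2|Ax+a|^2$$
is nonnegative. Its Hessian is $J=H_5-A-A^\top$, where $H_5=I+5A^\top A$. Write $J=H_5^{1/2}(I-K)H_5^{1/2}$, with the symmetric matrix
$$K=H_5^{-1/2}(A+A^\top)H_5^{-1/2}.$$
Since $2|\langle Ax,x\rangle|\le(|x|^2+5|Ax|^2)/\sqrt5$, we have $\|K\|_{\rm op}\le1/\sqrt5<1/2$. In particular, $J$ is positive definite. Gaussian integration therefore bounds the expectation by $e^{-d}(\det J)^{-1/2}$, and it remains to show that
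$$\log\det J\ge\log\det H-2d.\tag{A.1}$$

Let $\tau_1,\dots,\tau_n$ be the singular values of $A$. We have $\operatorname{tr}K=2d$. Because $H_5\succeq I$, we also have
$$\|K\|_F^2\le4\|AH_5^{-1/2}\|_F^2=\sum_i\frac{4\tau_i^2}{1+5\tau_i^2}\le\sum_i\log\frac{1+5\tau_i^2}{1+\tau_i^2}=\log\frac{\det H_5}{\det H},$$
where the second inequality is $t\le-\log(1-t)$. Applying $\log(1-t)\ge-t-t^2$, valid for $|t|\le1/2$, to the eigenvalues of $K$ gives
$$\log\det J\ge\log\det H_5-\operatorname{tr}K-\|K\|_F^2 .$$
The last two displays imply (A.1). ∎

The second lemma inserts a polynomial weight. It uses Gaussian hypercontractivity [Janson (1997), Theorem 5.10] in the following form. If $q$ is a real polynomial of degree at most $r$ in independent standard Gaussian variables, then $\mathbb Eq^4\le9^r(\mathbb Eq^2)^2$.

Now let $q=(q_1,\dots,q_N)$ be a vector of such polynomials. The triangle inequality in $L^2$ gives
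$$(\mathbb E|q|^4)^{1/2}\le\sum_i(\mathbb Eq_i^4)^{1/2}\le3^r\,\mathbb E|q|^2 .$$
Hölder's inequality gives $\mathbb E|q|^2\le(\mathbb E|q|)^{2/3}(\mathbb E|q|^4)^{1/3}$. Together they yield
$$(\mathbb E|q|^2)^{1/2}\le3^r\,\mathbb E|q| .\tag{A.2}$$

Fix $r\ge1$ and the nodes $s_i=i/r-1/2$, for $i=0,\dots,r$. By Lagrange interpolation, every vector-valued polynomial $h$ of degree at most $r$ in one variable satisfies
$$|h(1)|\le\sum_{i=0}^r\ell_i\,|h(s_i)|,\qquad \ell_i=\prod_{j\ne i}\frac{|1-s_j|}{|s_i-s_j|}.\tag{A.3}$$
These coefficients obey
$$\sum_{i=0}^r\ell_i\le\Big(\frac{3r}2\Big)^r\sum_{i=0}^r\frac1{i!\,(r-i)!}=\frac{(3r)^r}{r!}\le(3e)^r .\tag{A.4}$$

**Lemma A.2.** *Let $p:\mathbb R^n\times\mathbb R\to\mathbb R^N$ be a polynomial map of degree at most $r$, and let $D=|p|$. Then*
$$\mathbb E\Big[D(\xi,1)\exp\Big(\frac{\langle u,\xi\rangle-d}2-\frac32|u|^2\Big)\Big]\le3^r\sum_{i=0}^r\ell_i\,\mathbb E\Big[D(\xi,s_i)\,e^{-|A\xi+s_ia|^2/2}\Big].$$

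*Proof.* Let $m=-H^{-1}A^\top a$ and $\kappa^2=\min_x\{|x|^2+|Ax+a|^2\}$. For every real $s$,
$$|x|^2+|Ax+sa|^2=s^2\kappa^2+(x-sm)^\top H(x-sm).$$
Hence, for every measurable $\psi\ge0$,
$$\mathbb E\big[\psi(\xi)e^{-|A\xi+sa|^2/2}\big]=(\det H)^{-1/2}e^{-s^2\kappa^2/2}\,\mathbb E\,\psi(sm+H^{-1/2}\xi).\tag{A.5}$$

Call $L$ the left-hand side in the lemma. By the Cauchy–Schwarz inequality,
$$L\le\Big(\mathbb E\big[D(\xi,1)^2e^{-|u|^2/2}\big]\Big)^{1/2}\Big(\mathbb E\,e^{\langle u,\xi\rangle-d-5|u|^2/2}\Big)^{1/2}.$$
Bound the first factor by (A.5) with $s=1$, followed by (A.2). Bound the second by Lemma A.1. This gives
$$L\le3^r(\det H)^{-1/2}e^{-\kappa^2/4}\,\mathbb E\,D(m+H^{-1/2}\xi,\,1).$$

For fixed $\xi$, the map $s\mapsto p(sm+H^{-1/2}\xi,s)$ is a polynomial of degree at most $r$, so (A.3) applies to it. Moreover, $e^{-\kappa^2/4}\le e^{-s_i^2\kappa^2/2}$ because $|s_i|\le1/2$. Therefore
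$$L\le3^r\sum_{i=0}^r\ell_i\,(\det H)^{-1/2}e^{-s_i^2\kappa^2/2}\,\mathbb E\,D(s_im+H^{-1/2}\xi,\,s_i).$$
Using (A.5) with $s=s_i$ in each term completes the proof. ∎

### A.2. Proof of Theorem 3.1

We may assume that $r\ge1$. Since $W$ is symmetric and $d$ is odd,
$$F(z)=\mathbb E_W\,e^{(\langle f_W,z\rangle-d(W))/2}=\mathbb E_W\,e^{-(\langle f_W,z\rangle-d(W))/2}.\tag{A.6}$$
Recall that $f_W\sim\mathcal N(0,P/3)$ given $Y$, and that $\hat\mu-P\mu=P\xi-\hat z$ lies in $S(Y)$. The Cauchy–Schwarz inequality, (A.6) and the definition of $\hat z$ give
$$\exp\Big(\frac{|\hat\mu-P\mu|^2}{96}\Big)=\mathbb E_W\exp\Big(\frac{\langle f_W,P\xi-\hat z\rangle}4\Big)\le F(P\xi)^{1/2}F(\hat z)^{1/2}\le F(P\xi).$$
The theorem thus follows from the next lemma.

The lemma is a variant of the method of mixtures for self-normalized processes [de la Peña, Klass and Lai (2004)]. A fixed mixing distribution would leave a log-determinant in the bound. We integrate instead against Lebesgue measure weighted by a random volume, as in the Kac–Rice formula, and use the fact that this volume is the norm of a polynomial of degree $r$.

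**Lemma A.3.** *We have $\mathbb E\,F(P\xi)\le e^{4r}$.*

*Proof.* Put $a_j=A_j\mu+b_j$ and $a_w=\sum_jw_ja_j$, so that $f_w=A_w\xi+a_w$. For $(x,s)\in\mathbb R^n\times\mathbb R$, let $G(x,s)$ be the matrix with columns $A_jx+sa_j$, for $j\le r$. Thus $G=G(\xi,1)$.

Let $p(x,s)$ be the vector of all $r\times r$ minors of $G(x,s)$. It is a polynomial map of degree at most $r$. By the Cauchy–Binet formula,
$$D(x,s):=|p(x,s)|=\det\big(G(x,s)^\top G(x,s)\big)^{1/2}.$$
Consequently, for all $x$ and $s$,
$$\int_{\mathbb R^r}D(x,s)\,e^{-|A_wx+sa_w|^2/2}\,dw\le(2\pi)^{r/2}.\tag{A.7}$$
Indeed, equality holds when $G(x,s)$ has rank $r$, and the integrand vanishes otherwise.

Given $Y$, the vector $W$ has density $(3/(2\pi))^{r/2}D(\xi,1)\,e^{-3|f_w|^2/2}$. Also, $\langle f_w,P\xi\rangle=\langle f_w,\xi\rangle$. By (A.6) and Tonelli's theorem,
$$\mathbb E\,F(P\xi)=\Big(\frac3{2\pi}\Big)^{r/2}\int_{\mathbb R^r}\mathbb E\Big[D(\xi,1)\exp\Big(\frac{\langle f_w,\xi\rangle-d(w)}2-\frac32|f_w|^2\Big)\Big]dw .$$
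For each fixed $w$, apply Lemma A.2 with $A=A_w$ and $a=a_w$. The numbers $s_i$ and $\ell_i$ do not depend on $w$. We may therefore exchange the integrals again and use (A.7) and (A.4):
$$\mathbb E\,F(P\xi)\le\Big(\frac3{2\pi}\Big)^{r/2}3^r\sum_{i=0}^r\ell_i\ \mathbb E\int_{\mathbb R^r}D(\xi,s_i)\,e^{-|A_w\xi+s_ia_w|^2/2}\,dw\le(3^{5/2}e)^r\le e^{4r}.\qquad∎$$

### A.3. Proof of Theorem 4.1

Let $Z=\Phi(\mu)$. Since $r_{T\cup U}\le r_T+r_U$, Theorem 3.1 gives
$$\mathbb E\,e^{Z/96}\le\sum_{T,U\in\mathcal T}e^{4r_{T\cup U}-(c_T+c_U)/96}\le\sum_{T,U\in\mathcal T}\pi_T\pi_U\le1 .$$
Hence $\mathbb EZ\le0$, and $Z\le96\log(1/\delta)$ with probability at least $1-\delta$.

Put $\zeta=\tilde Y-\mu$. As $\Phi(\tilde Y)\le\Phi(\mu)$, we have for all $T,U\in\mathcal T$
$$|P_{T\cup U}\zeta|^2\le2|\hat\mu_{T\cup U}-P_{T\cup U}\tilde Y|^2+2|\hat\mu_{T\cup U}-P_{T\cup U}\mu|^2\le4(c_T+c_U+Z).\tag{A.8}$$

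The rest is the basic argument of $Q$-aggregation; compare Bellec (2018, Proposition 3.2). Fix $T\in\mathcal T$, and let $e_T$ be the corresponding vertex of the simplex. The quadratic part of $Q$ is $|g_\lambda|^2/2$, so the optimality of $\hat\lambda$ implies
$$Q(\hat\lambda)+\frac12|g_{\hat\lambda}-g_T|^2\le Q(e_T).$$
With $V(\lambda)=\sum_U\lambda_U|g_U-g_\lambda|^2$, we have the two identities
$$Q(\lambda)=|\tilde Y-g_\lambda|^2+\frac12V(\lambda)+8\sum_U\lambda_Uc_U,\qquad V(\lambda)+|g_\lambda-g_T|^2=\sum_U\lambda_U|g_U-g_T|^2 .$$
Substituting them and writing $\tilde Y=\mu+\zeta$, we obtain
$$|g_{\hat\lambda}-\mu|^2\le|g_T-\mu|^2+8c_T+\sum_U\hat\lambda_U\Big(2\langle\zeta,g_U-g_T\rangle-\frac12|g_U-g_T|^2-8c_U\Big).$$

The vector $g_U-g_T$ lies in the range of $P_{T\cup U}$. By (A.8),
$$2\langle\zeta,g_U-g_T\rangle-\frac12|g_U-g_T|^2\le2|P_{T\cup U}\zeta|^2\le8(c_T+c_U+Z).$$
Taking $U=T$ in (A.8) also gives
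$$|g_T-\mu|^2=|P_T\mu-\mu|^2+|P_T\zeta|^2\le|P_T\mu-\mu|^2+8c_T+4Z .$$
Combining the last three displays, we get, almost surely and for every $T\in\mathcal T$,
$$|\hat\mu^Q-\mu|^2\le|P_T\mu-\mu|^2+24c_T+12Z .$$
Both claims follow from the bounds on $Z$. ∎
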